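\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\operatorname{db}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}

\title[Families of superelliptic curves]{Stable homotopy type and cohomology rings of the families of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal family $E_n^d$ of superelliptic curves $y^d=f(z)$, $\deg f=n$, is a classifying space for the complex braid group $\B(d,d,n)$. Callegaro and Salvetti computed part of its homology, mainly for odd $n$. We give a stable splitting of $E_n^d$ for all $n$ and $d$. For odd $n$ the summands are Snaith summands of $\Omega^2S^3$ and their smash products with Moore spectra. For $n=2m$ one adds one or two Thom spectra over complex braid groups of rank $m$. We also compute the cohomology ring, with arbitrary coefficients when $n$ is odd, and at every prime when $\gcd(n,d)=1$.
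\end{abstract}

\maketitle

\section{Introduction}

Let $C_n$ be the space of monic complex polynomials of degree $n$ with distinct roots, and let
$$E_n^d=\{(f,z,y)\in C_n\times\C\times\C\mid y^d=f(z)\}.$$
This is a bundle over $C_n=K(\Br_n,1)$ whose fibre is a superelliptic curve $\Sigma_n^d$. Callegaro and Salvetti \cite{CS} proved that $E_n^d$ is a $K(\B(d,d,n),1)$ and studied the groups
$$H_{i+1}(E_n^d,C_n)=H_i(\Br_n;H_1(\Sigma_n^d)).$$
For odd $n$, their main result \cite[Thm.~1.2]{CS} shows that $d$ annihilates these groups and counts their cyclic summands at each prime. This determines the groups when $d$ is square-free.

The rational homology is computed in \cite{Le,Ch}. The integral groups for $d=2$ are due to Goryunov \cite{Go}; see also \cite{We}. The open subset $A_n^d=\{y\neq0\}$ of $E_n^d$ is a $K(\B(2d,d,n),1)$, and Callegaro and Marin \cite{CM} computed its homology over fields. For $n=\infty$, Bianchi, Callegaro, Caputi and Salvatore \cite{BCCS} recently identified the plus construction of $E_\infty^d$ with $\Omega^2S^3\times F_d$, where $F_d$ is the homotopy fibre of a degree $d$ map $S^3\to S^3$. For $d=2$ this had been claimed by Fuks.

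In this paper $n$ is finite, and we pass from the homology groups to the stable homotopy type and the cup product. Write $Y_+$ for the suspension spectrum of a space $Y$ with a base point added, and $M_d$ for the Moore spectrum with $H_0=\Z/d$. Let $\rho$ be the real vector bundle on $C_n$ whose fibre has the roots as a basis. We use the same letter for its pullbacks. The Thom spectra $D_j=C_j^\rho$ are the Snaith summands of $\Omega^2S^3$. At each prime, those with $j\geq2$ are either trivial or suspensions of Brown--Gitler spectra \cite{BP,RC}.

\begin{thm}[see Theorems \ref{thm:odd}, \ref{thm:even}, \ref{thm:local}]\label{thm:A}
Let $d\geq1$ and $e=d/\gcd(2,d)$.
\begin{enumerate}[wide=0pt]
\item For $m\geq0$,
$$(E_{2m+1}^d)_+\simeq\bigvee_{j=0}^mD_j\ \vee\bigvee_{\substack{j\geq0,\ k\geq1\\ j+k\leq m}}\Sigma^{2k}M_d\wedge D_j.$$
\item For $m\geq1$,
$$(E_{2m}^d)_+\simeq(E_{2m-1}^d)_+\vee
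\begin{cases}(E_m^e)^\rho&\text{if $d$ is odd,}\\
(E_m^e)^\rho\vee(A_m^e)^\rho&\text{if $d$ is even.}\end{cases}$$
\item At every prime $p\nmid\gcd(m,e)$,
$$(E_m^e)^\rho\simeq D_m\vee\bigvee_{\substack{0\leq j\leq m-2\\ p\mid j}}\Sigma^{2(m-j)-1}M_e\wedge D_j,\qquad
(A_m^e)^\rho\simeq\bigvee_{j=0}^m\Sigma^{2(m-j)}D_j.$$
\end{enumerate}
\end{thm}

For $d=1$ this is the classical splitting of $C_n$. Parts (1) and (2) hold integrally and apply to every generalized homology theory. We prove similar splittings for $\B(2d,d,n)$, so all the infinite families of complex braid groups are covered.

Let $F_d^{(k)}$ be the $(2k+1)$-skeleton of a minimal CW model of $F_d$.

\begin{thm}[see Theorem \ref{thm:ring}, Corollaries \ref{cor:modp}, \ref{cor:int}]\label{thm:B}
Let $n=2m+1$, $d\geq2$, and let $\Bbbk$ be any commutative ring. The ring $H^*(E_n^d;\Bbbk)$ is the quotient of $H^*(C_n\times F_d;\Bbbk)$ by the ideal of classes that vanish on $C_{n-2k}\times F_d^{(k)}$ for all $k\geq0$. In particular, for a prime $p\mid d$,
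$$H^*(\B(d,d,2m+1);\F_p)\cong
\frac{\bigwedge[v,a_0,a_1,\dots]\otimes\Gamma[u,b_1,b_2,\dots]}{(\text{weight}>m)}.$$
Here $\Gamma$ denotes a divided power algebra. The classes $u,v$ have degrees $2,3$ and weight $1$, and $a_i,b_i$ have degrees $2p^i-1$, $2p^i-2$ and weight $p^i$.
\end{thm}

Theorem \ref{thm:ring} also gives the ring for even $n$ and odd $d$, at all primes not dividing $\gcd(n,d)$. We do not determine the ring in the other even cases. Nor do we split the Thom spectra further at the primes dividing $\gcd(m,e)$. An example in Section \ref{sec:comp} shows that the formulas can fail at these primes.

Both splittings come from an equivariant splitting of an infinite cyclic covering $X_n$. Several tools are taken from earlier work. The decomposition of $E_n^d$ along its ramification locus appears in \cite{Bi,CS}. Our filtration of $X_n$ is a geometric form of the filtration of the Salvetti complex in \cite{CM}, where its first differential is computed. Doubling of points is the classical way to split $C_n$ \cite{BP,CCMM}. The map to $F_d$ is a jet map in the style of \cite{Va}.

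\section{General setting}

Translating $z$ to the origin identifies $E_n^d$ with the product of $\C$ and
$$\{(f,y)\in C_n\times\C\mid y^d=f(0)\}.$$
From now on $E_n^d$ denotes this second factor, and $\pi(f,y)=f$. We let $C_0$ be a point and $C_n=\emptyset$ for $n<0$. The map $\pi$ is the quotient by the $d$-th roots of unity. It is ramified along $Z_n=\{f(0)=0\}$, which we regard as a subspace of both $C_n$ and $E_n^d$. Put $A_n=C_n\setminus Z_n$, so that $A_n^d=\pi^{-1}(A_n)$. Let
$$X_n=\{(f,w)\in C_n\times\C\mid\exp w=f(0)\}$$
be the infinite cyclic covering of $A_n$, with deck transformation $T(f,w)=(f,w+2\pi i)$.

Let $|f|$ be the largest modulus of a root of $f$, with $|1|=0$, and define
$$(f*g)(z)=f(z)\,g(z+r),\qquad r=1+|f|+|g|.$$
On $\coprod C_n$ this is the usual juxtaposition, which is associative and commutative up to homotopy. The new roots have negative real part, so $g(r)$ has a preferred logarithm. Hence $*$ lifts to maps
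$$X_a\times C_b\to X_{a+b},\qquad E_a^d\times C_b\to E_{a+b}^d.$$
Taking $a=0$ gives a section of $\pi$ up to homotopy. The stabilization map is $s(f)=f*z$.

All our spectra are bounded below, so a map of spectra is an equivalence if it is an isomorphism on integral homology. Let $\Lambda=\Sp[\Z]$ be the spherical group ring, a commutative ring spectrum. A \emph{module} is a $\Lambda$-module, that is, a spectrum with an action of $\Z=\langle T\rangle$. A spectrum with no specified action is given the trivial one. There is a cofibre sequence of modules
\begin{equation}\label{eq:aug}
\Lambda\xrightarrow{1-T}\Lambda\longrightarrow\Sp.
\end{equation}
We write $L_h=\Sp\wedge_\Lambda L$. If $K$ has the trivial action, then $K\wedge_\Lambda L=K\wedge L_h$. Put
$$R_d=\fib(\Sp[\Z/d]\to\Sp).$$
Its only homology is the augmentation ideal of $\Z[\Z/d]$, in degree $0$. We have $\Sp[\Z/d]_h\simeq S^1_+$. The spectrum $(R_d)_h$ is the fibre of the $d$-fold covering $S^1_+\to S^1_+$, so $(R_d)_h\simeq M_d$. Its group $H_0$ is generated by the class of $1-T$.

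The letter $\xi$ stands for either the zero bundle or $\rho$, so that $Y^0=Y_+$. We set
$$\bar X_n^\xi=\fib(X_n^\xi\to C_n^\xi),$$
which is a module.

\section{The classical braid groups}

Let $Y_j$ be the space of triples $(g,\theta,\epsilon)$, where $g\in C_j$, $\theta$ is a function from the roots of $g$ to $S^1$, and $\epsilon\in(0,1)$ is such that the closed $\epsilon$-discs around the roots are disjoint. The doubling map $\db:Y_j\to C_{2j}$ is
$$\db(g,\theta,\epsilon)=\prod_{g(a)=0}\big((z-a)^2-\epsilon^2\theta(a)\big).$$
Forgetting $\epsilon$ is an equivalence from $Y_j$ to a torus bundle over $C_j$. Fix a stable section of the collapse $S^1_+\to\Sigma\Sp$. Its fibrewise smash power is a map $D_j\to(Y_j)_+$. Composing with $\db$ gives
$$\gamma:D_j\to(C_{2j})_+.$$

We recall F.~Cohen's calculation \cite{Co}. The spectrum $\bigvee D_j$ is the free $E_2$-algebra on $D_1=\Sigma\Sp$. The map $\gamma$ is the $E_2$-map that sends the generator to a generator $x\in H_1(C_2)$. Iterating the top homology operation on the generator $x_0$ gives classes $x_i\in H_{2p^i-1}(D_{p^i};\F_p)$. For $p=2$, the ring $H_*(\bigvee D_j;\F_p)$ is polynomial on the $x_i$. For odd $p$, it is free graded commutative on the $x_i$, $i\geq0$, and the Bocksteins of the $x_i$, $i\geq1$. In both cases $\gamma$ gives
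$$H_*\big(\textstyle\coprod C_n;\F_p\big)=\F_p[h]\otimes H_*\big(\bigvee D_j;\F_p\big),$$
where $h\in H_0(C_1)$ is the class of a point. The generators other than $h$ become primitive in $H_*(C_\infty;\F_p)=H_*(\Omega^2S^3;\F_p)$. We use the following standard consequences; see also \cite{Fu,BP,CCMM}.

\begin{prop}\label{prop:braid}
\begin{enumerate}[label=(\alph*),wide=0pt]
\item The maps $s:(C_{2j})_+\to(C_{2j+1})_+$ and $(s,\gamma):(C_{2j-1})_+\vee D_j\to(C_{2j})_+$ are equivalences. Thus $(C_n)_+\simeq\bigvee_{2j\leq n}D_j$, compatibly with $s$.
\item At a prime $p$, the spectrum $D_j$ is trivial unless $j\equiv0,1\pmod p$. If $p\mid j$, multiplication by $x_0$ is a $p$-local equivalence $\Sigma D_j\to D_{j+1}$.
\item The ring $H^*(C_n;\F_p)$ is the quotient of $\bigwedge[a_0,a_1,\dots]\otimes\Gamma[b_1,b_2,\dots]$ by the elements of weight greater than $n/2$, with degrees and weights as in Theorem \ref{thm:B}. The maps $s^*$ are the natural projections.
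\end{enumerate}
\end{prop}

Let $\T^r=(S^1)^r$ and define $\tau_r:\T^r\to A_r$ by
$$\tau_r(\zeta)=\prod_{j=1}^r(z+j\zeta_j).$$
Let $\alpha\in H^1(C_n;\Z)$ be the class with value $1$ on a half twist.

\begin{lem}\label{lem:torus}
The map $z\tau_r:\T^r\to Z_{r+1}\subset C_{r+1}$ is zero on $H_i(-;\Z)$ for $i\geq2$. The class $\alpha$ has value $2j$ on the $j$-th circle.
\end{lem}

\begin{proof}
The map factors through the ordered configuration space. The homology of that space is spanned by products of right-nested Browder brackets of points \cite{Co}. In $H_*(\coprod C_n;\Z)$ we have $[h,h]=\pm2x$ and $[h,[h,h]]\in H_2(C_3)=0$. Also $2x^2=0$ by graded commutativity. This proves the first claim. Along the $j$-th circle, one root turns once around $j$ others, which gives the second.
\end{proof}

\section{The infinite cyclic covering}

\begin{prop}\label{prop:red}
For $n\geq1$,
$$(A_n^d)^\xi\simeq X_n^\xi\wedge_\Lambda\Sp[\Z/d],\qquad
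(E_n^d)^\xi\simeq C_n^\xi\vee(\bar X_n^\xi\wedge_\Lambda R_d).$$
\end{prop}

\begin{proof}
The first formula holds because $A_n^d=X_n/\langle T^d\rangle$.

For a small positive function $\epsilon$ on $Z_n$, the polynomials $f+\epsilon(f)t$, with $f\in Z_n$ and $|t|\leq1$, form a tubular neighbourhood $N$ of $Z_n$ in $C_n$. The part of $X_n$ over $\partial N$ is $N'\cong Z_n\times\R$, and $N'\to N$ is a homotopy equivalence. Let $\Theta$ be the cofibre of the module map $(N')^\xi\to X_n^\xi$.

The space $E_n^d$ is the homotopy pushout of $\pi^{-1}N\leftarrow\pi^{-1}\partial N\to A_n^d$. Map this diagram to the one for $d=1$, pass to Thom spectra, and take fibres. The three fibres are $0$, $(N')^\xi\wedge_\Lambda R_d$ and $X_n^\xi\wedge_\Lambda R_d$. Hence the fibre of $(E_n^d)^\xi\to C_n^\xi$ is $\Theta\wedge_\Lambda R_d$. It splits off because $\pi$ has a section.

It remains to identify $\Theta$. The module map $\Theta\to C_n^\xi/N^\xi$ has fibre $\bar X_n^\xi$, because $N'\simeq N$. By excision its target is $A_n^\xi/(\partial N)^\xi=\Theta_h$, and the map is $\Theta\wedge_\Lambda(\Lambda\to\Sp)$. By \eqref{eq:aug}, its fibre is also $\Theta$. So $\Theta\simeq\bar X_n^\xi$ as modules.
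\end{proof}

Let $\ell=(0,\infty)\subset\C$. Let $U_k\subset X_n$ be the open set where $f$ has at most $k$ roots on $\ell$. Then $U_k\setminus U_{k-1}$ is a closed submanifold of $U_k$ of codimension $k$. Its normal bundle is trivialized by the imaginary parts of the $k$ roots on $\ell$, taken in increasing order. It is diffeomorphic to $\Z\times\R^k\times C_{n-k}$, since the other roots lie in the slit plane. We take the sheet $0$ to be $w=\sum_{f(a)=0}\log(-a)$, with arguments in $(-\pi,\pi]$. The Thom isomorphism gives
\begin{equation}\label{eq:gr}
\begin{aligned}
H_i(U_k,U_{k-1})&=\Z[T^{\pm1}]\otimes H_{i-k}(C_{n-k}),\\
H_i(U_k^\rho,U_{k-1}^\rho)&=\Z[T^{\pm1}]\otimes H_{i-2k}(D_{n-k}).
\end{aligned}
\end{equation}

For $1\leq k\leq n$, let $\widetilde\T^k$ be the pullback of $X_k$ along $\tau_k$. The coordinates $(\operatorname{Im}w,\zeta_2,\dots,\zeta_k)$ identify it with $\R\times\T^{k-1}$, and $T$ acts on $\R$ only. So the module $\widetilde\T^k_+$ is equivalent to $\T^{k-1}_+$ with the trivial action. The product $*$ gives an equivariant map
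$$\mu:\widetilde\T^k\times C_{n-k}\to U_k,\qquad\mu^*\rho=\R^k\oplus\rho.$$
The top cell of $\T^{k-1}$ splits off stably. We obtain module maps
$$\phi_k:\Sigma^{k-1}(C_{n-k})_+\to(U_k)_+,\qquad
\psi_k:\Sigma^{2k-1}D_{n-k}\to U_k^\rho,$$
whose sources have the trivial action.

\begin{lem}\label{lem:pairs}
\begin{enumerate}[label=(\alph*),wide=0pt]
\item If $k$ is odd and $n-k$ is even, then $\phi_k$ induces an isomorphism onto $H_*(U_k,U_{k-2})$.
\item If $p\nmid k$ and $p\mid n-k$, then $\psi_k$ induces a $p$-local isomorphism onto $H_*(U_k^\rho,U_{k-2}^\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $\T^k$ the product cell structure with vertex $(1,\dots,1)$. Let $o$ be the top cell and $o_j$ the face $\zeta_j=1$, lifted to $\widetilde\T^k$ by taking the free arguments in $[0,2\pi]$. Then
$$\partial o=(T-1)o',\qquad o'=\sum_{j=1}^k(-1)^{j-1}o_j,$$
and $o'$ generates $H_{k-1}(\widetilde\T^k)=\Z$.

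The root $-j\zeta_j$ lies on $\ell$ exactly when $\zeta_j=-1$. So under $\mu$ each $i$-cell lands in $U_i$, and it crosses $U_i\setminus U_{i-1}$ only at its centre, transversally. For $b\in H_*(C_{n-k})$, in the notation of \eqref{eq:gr}, we get
$$\mu_*(o\times b)=1\otimes b,\qquad\mu_*(o_j\times b)=1\otimes s_*b.$$
Thus $\mu_*(o'\times b)=1\otimes\eta(b)$, where $\eta=s_*$ for odd $k$. For Thom spectra, $s_*$ is replaced by multiplication by $x_0$. The $j$-th face also acquires the sign $(-1)^{k-j}$, from moving the $j$-th coordinate of $\R^k$ to the last place. In that case $\eta=\pm kx_0$.

Under either hypothesis $\eta$ is an isomorphism, by Proposition \ref{prop:braid}. The connecting map of the triple $(U_k,U_{k-1},U_{k-2})$ is $(T-1)\otimes\eta$, which is injective. So the homology of $(U_k,U_{k-2})$ is its cokernel, and $b\mapsto1\otimes\eta(b)$ is an isomorphism onto that cokernel.
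\end{proof}

\section{Stable splittings}

\subsection{An odd number of branch points}

\begin{thm}\label{thm:odd}
Let $n=2m+1$. As a module, $(X_n)_+$ is equivalent to $\bigvee_{k=0}^m\Sigma^{2k}(C_{n-2k})_+$ with the trivial action. Moreover
$$(E_n^d)_+\simeq(C_n)_+\vee\bigvee_{k=1}^m\Sigma^{2k}M_d\wedge(C_{n-2k})_+,\qquad
(A_n^d)_+\simeq S^1_+\wedge\bigvee_{k=0}^m\Sigma^{2k}(C_{n-2k})_+.$$
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:pairs}(a) along the filtration $U_1\subset U_3\subset\dots\subset U_n=X_n$. It shows that
$$\bigvee_{k=0}^m\phi_{2k+1}:\ \bigvee_{k=0}^m\Sigma^{2k}(C_{n-2k-1})_+\to(X_n)_+$$
is an equivalence of modules. Also $(C_{n-2k-1})_+\simeq(C_{n-2k})_+$. The composite of $\phi_1$ with the projection to $(C_n)_+$ is the equivalence $s$. Hence $\bar X_n^0$ is the cofibre of $\phi_1$, which is the wedge of the terms with $k\geq1$. Now apply Proposition \ref{prop:red}.
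\end{proof}

With Proposition \ref{prop:braid}(a), this proves Theorem \ref{thm:A}(1).

\subsection{An even number of branch points}

Let $\Ind$ denote extension of scalars along the map $\Lambda\to\Lambda$, $T\mapsto T^2$. Let $Y_m^\circ\subset Y_m$ be the open set where the discs miss the origin. It is equivalent to the restriction of the torus bundle to $A_m$. On $Y_m^\circ$,
$$\db(g,\theta,\epsilon)(0)=g(0)^2\prod_a\big(1-\epsilon^2\theta(a)/a^2\big),$$
and the last product has a preferred logarithm. So the pullback $\widetilde Y\to Y_m^\circ$ of $X_{2m}$ is the covering $\exp w=g(0)^2$. The covering of $A_m$ with this equation is induced from $X_m$ along $T\mapsto T^2$. The construction of $\gamma$ therefore lifts to a module map
$$\tilde\gamma:\Ind X_m^\rho\to\widetilde Y_+\to(X_{2m})_+.$$

\begin{prop}\label{prop:even}
For $m\geq1$, the map
$$(s,\tilde\gamma):(X_{2m-1})_+\vee\Ind X_m^\rho\to(X_{2m})_+$$
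is an equivalence of modules.
\end{prop}

\begin{proof}
Let $V_l\subset\widetilde Y$ be the open set where at most $l$ of the closed discs meet $\ell$. Doubling maps $V_l$ into $U_{2l}$. Forgetting $\epsilon$ maps $V_l$ onto the locus where at most $l$ roots of $g$ lie on $\ell$. The fibres are nonempty intervals, so a partition of unity shows that this map is a homotopy equivalence. Hence $\tilde\gamma$ restricts to compatible maps $\Ind U_l^\rho\to(U_{2l})_+$.

We compute the resulting map
$$\Z[T^{\pm1}]\otimes H_{*-2l}(D_{m-l})\to H_*(U_{2l},U_{2l-1})=\Z[T^{\pm1}]\otimes H_{*-2l}(C_{2m-2l}).$$
Up to a unit, the class $1\otimes b$ is represented in $(V_l,V_{l-1})$ by the following family, with $\epsilon$ small and constant. For $1\leq j\leq l$ there is a root at $j+it_j$, where $t_j\in[-2\epsilon,2\epsilon]$, and its label $\theta_j$ runs over $S^1$. The other $m-l$ labelled roots lie in the left half-plane and run over a cycle representing the image of $b$ in $H_*(Y_{m-l})$.

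The two roots $j+it_j\pm\epsilon\sqrt{\theta_j}$ are both real exactly when $t_j=0$ and $\theta_j=1$. This zero of their imaginary parts is transversal. So the map is a unit $\pm T^a$ times $1\otimes\gamma_*$.

Now filter the source of $(s,\tilde\gamma)$ by $(U_k)_+\vee\Ind U^\rho_{\lfloor k/2\rfloor}$, and the target by $(U_k)_+$. Up to units and tensoring with $\Z[T^{\pm1}]$, the map on the $k$-th quotient is
\begin{align*}
s_*&:H_*(C_{2m-k-1})\to H_*(C_{2m-k})&&\text{for odd }k,\\
(s_*,\gamma_*)&:H_*(C_{2m-2l-1})\oplus H_*(D_{m-l})\to H_*(C_{2m-2l})&&\text{for }k=2l.
\end{align*}
Both are isomorphisms by Proposition \ref{prop:braid}(a).
\end{proof}

\begin{thm}\label{thm:even}
Let $m\geq1$. If $d$ is odd, then
$$(E_{2m}^d)_+\simeq(E_{2m-1}^d)_+\vee(E_m^d)^\rho,\qquad
(A_{2m}^d)_+\simeq(A_{2m-1}^d)_+\vee(A_m^d)^\rho.$$
If $d=2e$, then
\begin{align*}
(E_{2m}^d)_+&\simeq(E_{2m-1}^d)_+\vee(E_m^e)^\rho\vee(A_m^e)^\rho,\\
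(A_{2m}^d)_+&\simeq(A_{2m-1}^d)_+\vee(A_m^e)^\rho\vee(A_m^e)^\rho.
\end{align*}
\end{thm}

\begin{proof}
Under the action of $T^2$, the set $\Z/d$ is one orbit if $d$ is odd, and two orbits of size $e$ if $d=2e$. So the formulas for $A_{2m}^d$ follow from Propositions \ref{prop:red} and \ref{prop:even}.

The equivalence $(s,\tilde\gamma)$ lies over the equivalence $(s,\gamma)$. Hence
$$\bar X_{2m}^0\simeq\bar X_{2m-1}^0\vee\fib(\Ind X_m^\rho\to D_m).$$
Let $R'$ be the restriction of $R_d$ along $T\mapsto T^2$, and let $\nu:R'_h\to(R_d)_h=M_d$ be the natural map. Proposition \ref{prop:red} gives
\begin{gather*}
(E_{2m}^d)_+\simeq(E_{2m-1}^d)_+\vee D_m\vee W,\\
W=\fib\big(X_m^\rho\wedge_\Lambda R'\to D_m\wedge R'_h\xrightarrow{1\wedge\nu}D_m\wedge M_d\big).
\end{gather*}

Suppose that $d$ is odd. Then $R'\simeq R_d$, and $\nu$ is a self-map of $M_d$ which is onto on $H_0$. So $\nu$ is an equivalence and $W\simeq\bar X_m^\rho\wedge_\Lambda R_d$. Therefore $D_m\vee W\simeq(E_m^d)^\rho$.

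Suppose that $d=2e$. Then $R'\simeq R_e\vee\Sp[\Z/e]$. The first summand is supported on the even residues, and the second is embedded antidiagonally in the two orbits. Write
$$\nu=(\nu_1,\nu_2):M_e\vee S^1_+\to M_d.$$
The two generators of $H_0$ are the classes of $1-T^2$ and $1-T$. They map to $2$ and $1$ in $\Z/d$.

Let $\Sp\xrightarrow{\inc}M\xrightarrow{\pr}\Sigma\Sp$ be the cofibre sequence of either Moore spectrum. We may take $\nu_1$ to be cellular of degree $2$ on the bottom cell. It then has degree $1$ on the top cell, so $\pr\circ\nu_1=\pr$. A map $S^1_+\to\Sigma\Sp$ is determined by its effect on $H_1$, and $H_1(M_d)=0$. So $\pr\circ\nu_2=0$, and $\nu_2=\inc\circ r$ for some $r:S^1_+\to\Sp$. After changing $r$ by a multiple of $d$, we may assume that it has degree $1$ on $H_0$.

Put $P=X_m^\rho\wedge_\Lambda R_e$ and $Q=X_m^\rho\wedge_\Lambda\Sp[\Z/e]=(A_m^e)^\rho$. Since $U_0^\rho\simeq D_m\wedge\Lambda$, the natural map $D_m\wedge L\to D_m\wedge L_h$ lifts to $X_m^\rho\wedge_\Lambda L$ for every module $L$. This has two consequences.
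\begin{enumerate}[label=(\roman*)]
\item The composite $Q\to D_m\wedge S^1_+\xrightarrow{1\wedge r}D_m$ has a section. So $Q\simeq D_m\vee Q'$, where $Q'$ is its fibre.
\item The map $1\wedge\inc:D_m\to D_m\wedge M_e$ lifts to $P$, because $\inc$ lifts to $R_e$.
\end{enumerate}
By (i), $W$ is the fibre of a map $P\vee D_m\vee Q'\to D_m\wedge M_d$ which is $1\wedge\inc$ on $D_m$ and zero on $Q'$. Dividing source and target by $D_m$ gives $W\simeq Q'\vee W'$, where
$$W'=\fib\big(P\to D_m\wedge M_e\xrightarrow{1\wedge\pr}\Sigma D_m\big).$$
Thus $W'$ is the pullback of $P$ along $1\wedge\inc$. It sits in a cofibre sequence $\bar X_m^\rho\wedge_\Lambda R_e\to W'\to D_m$, which splits by (ii). Hence $W'\simeq(E_m^e)^\rho$, and $D_m\vee W\simeq Q\vee(E_m^e)^\rho$.
\end{proof}

\subsection{Localization of the Thom spectra}

\begin{thm}\label{thm:local}
Let $m,e\geq1$, and let $p$ be a prime not dividing $\gcd(m,e)$. Then, $p$-locally,
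$$(E_m^e)^\rho\simeq D_m\vee\bigvee_{\substack{0\leq j\leq m-2\\ p\mid j}}\Sigma^{2(m-j)-1}M_e\wedge D_j,\qquad
(A_m^e)^\rho\simeq\bigvee_{j=0}^m\Sigma^{2(m-j)}D_j.$$
For $e=1$ both formulas hold integrally.
\end{thm}

\begin{proof}
Let $e=1$. Then $E_m^1=C_m$ and $M_1=0$. The maps $\T^k\times C_{m-k}\to A_m$ and the top cells of the tori give maps $\Sigma^{2k}D_{m-k}\to A_m^\rho$, for $0\leq k\leq m$. As in the proof of Lemma \ref{lem:pairs}, the $k$-th one induces an isomorphism onto the homology of the $k$-th filtration quotient. So their wedge is an equivalence.

Suppose that $p\nmid e$. By \cite[Thms.~4.5, 4.12]{CM}, a power of $1-T^2$ annihilates $H_*(X_{2m};\F_p)$. By Proposition \ref{prop:even}, $1-T$ is then nilpotent on the mod $p$ homology of $X_m^\rho$, and so also on that of $\bar X_m^\rho$. Hence $\Phi=1+T+\dots+T^{e-1}$ acts invertibly on both. The homology of $R_e$ is the module $\Z[T^{\pm1}]/(\Phi)$. It follows that the finite spectra $X_m^\rho\wedge_\Lambda R_e$ and $\bar X_m^\rho\wedge_\Lambda R_e$ have no mod $p$ homology, and are trivial at $p$. Proposition \ref{prop:red} reduces us to $e=1$.

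Suppose that $p\nmid m$. By \eqref{eq:gr} and Proposition \ref{prop:braid}(b), the filtration quotients of $X_m^\rho$ that survive at $p$ come in pairs, with indices $k$ and $k-1$, where $1\leq k\leq m$ and $k\equiv m\pmod p$. Lemma \ref{lem:pairs}(b) applies to each pair. So the maps $\psi_k$ give a $p$-local equivalence of modules
$$\bigvee_{\substack{0\leq j<m\\ p\mid j}}\Sigma^{2(m-j)-1}D_j\simeq X_m^\rho,$$
with the trivial action on the left. Smashing with $S^1_+$ and using $\Sigma D_j\simeq D_{j+1}$ gives the second formula. If $m\equiv1\pmod p$, the summand $j=m-1$ maps to $D_m$ by an equivalence. Otherwise there is no such summand, and $D_m$ is trivial. In both cases $\bar X_m^\rho$ is the wedge of the summands with $j\leq m-2$. The first formula follows from Proposition \ref{prop:red}.
\end{proof}

\section{Cup products}

In this section $d\geq2$. We write $\delta$ for the Bockstein from $\Z/d$ coefficients to $\Z$ coefficients, and $\beta$ for its reduction mod $d$.

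\subsection{The map to $F_d$}

Let $S=\C^2\setminus\{0\}$. As a model of $F_d$ we take the space of triples $(y,y',\omega)$, where $\omega:[0,\infty]\to S$ is a path from $(y^d,y')$ to $(1,0)$. The projection to $(y,y')$ is a fibration
$$\Omega S^3\to F_d\to S.$$
It is the pullback of the path fibration by a map of degree $d$. So its Wang differential is $d$ times that of the path fibration. Hence $H_{2k}(F_d;\Z)=\Z/d$ for $k\geq1$, generated from the fibre, and the odd integral homology vanishes. With coefficients in $\Z/d$ the Wang differential is zero, and
\begin{equation}\label{eq:F}
H^*(F_d;\Z/d)=\Gamma[u]\otimes{\textstyle\bigwedge}[v],\qquad\beta u_k=u_{k-1}v.
\end{equation}
Here $u_k\in H^{2k}$ is the unique class that restricts to the $k$-th divided power of the generator of $H^2(\Omega S^3)$. The class $v$ is pulled back from a suitable generator of $H^3(S)$.

Define $J:E_n^d\to F_d$ by
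$$J(f,y)=(y,f'(0),\omega_f),\qquad\omega_f(t)=(1+t)^{-n}\big(f(t),f'(t)\big),$$
and put $\kappa=(\pi,J):E_n^d\to C_n\times F_d$.

Complex conjugation acts on all these spaces and commutes with $\kappa$. It has degree $1$ on $S$ and fixes $(1,0)$. So it acts trivially on $H_{2k}(F_d;\Z/d)$.

\begin{lem}\label{lem:J}
\begin{enumerate}[label=(\alph*),wide=0pt]
\item The composite $E_a^d\times C_b\to E_{a+b}^d\to F_d$ is homotopic to the projection to $E_a^d$ followed by $J$.
\item For $k\geq1$ there is a generator $\iota_k\in H_{2k}(F_d;\Z)$ with the following property. The map $J\circ z\tau_r$ sends every coordinate subtorus of $\T^r$ of dimension $2k$, oriented by increasing indices, to $\iota_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $f*g=fq$. The roots of $q$ have negative real part. So $q(t)/(1+t)^b$ has a logarithm $\lambda(t)$ which is continuous on $[0,\infty]$ and vanishes at $\infty$. For $c\in[0,1]$, use the path
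$$t\mapsto\exp(c\lambda(t))\,(1+t)^{-a}\big(f,\ f'+cfq'/q\big)(t)$$
and the root $y\exp(c\lambda(0)/d)$. This is the required homotopy.

(b) The space $Z_{r+1}$ maps into $G=\{y=0\}\subset F_d$. The fibration is trivial over $\{0\}\times\C^*$, so $G\simeq S^1\times\Omega S^3$. Thus $H_{2k}(G)=\Z$ maps onto $H_{2k}(F_d)$. Sending $\omega=(\omega_1,\omega_2)$ to $\omega_2/\omega_1$ is a fibration with contractible fibres from $G$ to the space of paths in $S^2=\C\cup\{\infty\}$ from $\infty$ to $0$. The polynomial $z\tau_r(\zeta)$ goes to the path
$$t\mapsto\frac1t+\sum_{j=1}^r\frac1{t+j\zeta_j}.$$

Number the terms from $0$ to $r$. The $j$-th term can have a pole only at $t=j$. Deform its numerator linearly to a bump function which is $1$ near $j$ and is supported in $(j-\frac12,j+\frac12)$. The result is a fixed path followed by $r$ loops, and the $j$-th loop depends only on $\zeta_j$. Each of these families of loops meets $\infty$ once, transversally and with the same sign. So each represents the same generator $\iota$ of $H_1(\Omega S^2)$. A coordinate subtorus of dimension $2k$ therefore maps to $\iota^{2k}$. This is a generator, since $H_*(\Omega S^2)=\Z[\iota]$.
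\end{proof}

The Bockstein $\delta:H_{2k+1}(F_d;\Z/d)\to H_{2k}(F_d;\Z)$ is an isomorphism for $k\geq1$. Put $\iota_k'=\delta^{-1}\iota_k$.

\subsection{Transfer classes}

Triangulate the pair $(C_n,Z_n)$ invariantly under conjugation, and lift the triangulation to $E_n^d$. Send each simplex to the sum of the $d$ translates of one of its lifts. This chain map is multiplication by $d$ on $Z_n$. So it induces
$$\tr:H_*(C_n,Z_n;\Z/d)\to H_*(E_n^d;\Z/d).$$
The map $\tr$ commutes with conjugation and satisfies $\tr(K\cap c)=\tr(K)\cap\pi^*c$. If $K$ is an integral class, then $\delta\tr K$ is the image of $\partial K\in H_*(Z_n;\Z)$.

\begin{lem}\label{lem:w}
Let $k\geq1$.
\begin{enumerate}[label=(\alph*),wide=0pt]
\item For $n=2k+1$ there is $w_n\in H_n(E_n^d;\Z/d)$ with $\kappa_*w_n=[\mathrm{pt}]\times\iota_k'$.
\item For $n=2k+2$, after localizing at a prime $p\nmid n$, there is $w_n\in H_n(E_n^d;\Z/d)$ with $\kappa_*w_n=x\times\iota_k'$.
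\end{enumerate}
\end{lem}

\begin{proof}
In both cases $H_*(Z_n)\to H_*(C_n)$ is onto, with any coefficients. In (a), the homology equivalence $C_{n-1}\to C_n$, $g\mapsto z*g$, factors through $Z_n$. In (b), the inclusion of $Z_n$ is equivalent to the $n$-sheeted covering that marks a root. So $\partial:H_*(C_n,Z_n)\to H_{*-1}(Z_n)$ is injective.

Consider the torus $z\tau_{n-1}$ in $Z_n$. Conjugation acts on it by inversion, hence by $-1$ on its odd homology. It acts trivially on the even homology of $F_d$. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $K'$ is an integral class of even degree and $\partial K'$ comes from the torus, then $2J_*\tr K'=0$.
\end{itemize}

By Lemma \ref{lem:torus}, the fundamental class of the torus is $\partial K$ for some integral class $K\in H_n(C_n,Z_n)$. Put $w=\tr K$. The $\Z/d$-module $H_*(F_d;\Z/d)$ is free, and cohomology with coefficients in $\Z/d$ detects homology with these coefficients. So $\kappa_*w$ is determined by the classes
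$$J_*(w\cap\pi^*c)=J_*\tr(K\cap c),\qquad c\in H^*(C_n;\Z/d).$$
If $\deg c\geq2$, then $c$ vanishes on the torus by Lemma \ref{lem:torus}. Thus $\partial(K\cap c)=0$, and so $K\cap c=0$. Only $c=1$ and $c=\alpha$ remain. By the same lemma,
$$\partial(K\cap\alpha)=\pm2o'',\qquad o''=\sum_{j=1}^{n-1}(-1)^{j-1}j\,o_j,$$
where $o_j$ is the class of the face $\zeta_j=1$.

In case (a), Lemma \ref{lem:J}(b) gives $\delta J_*w=\iota_k$, so $J_*w=\iota_k'$. The class $o''$ vanishes in $H_{2k-1}(C_n;\Z)$. For $k\geq2$ this is Lemma \ref{lem:torus}. For $k=1$ it holds because $2o''$ vanishes there and $H_1(C_3)=\Z$. Hence $o''=\partial K'$ for some integral class $K'$, and $K\cap\alpha=\pm2K'$. By $(*)$, $J_*\tr(K\cap\alpha)=0$. We take $w_n=w$.

In case (b), $p$ is odd, so $(*)$ gives $J_*w=0$. By Lemma \ref{lem:J}(b),
$$\delta J_*\tr(K\cap\alpha)=\pm2\sum_{j=1}^{2k+1}(-1)^{j-1}j\,\iota_k=\pm n\,\iota_k.$$
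So $\kappa_*w=\pm n\,x\times\iota_k'$, and we take $w_n=\pm w/n$.
\end{proof}

\subsection{The cohomology ring}

\begin{thm}\label{thm:ring}
Let $n\geq1$ and let $\Bbbk$ be a commutative ring. Assume one of the following.
\begin{enumerate}[label=(\alph*),wide=0pt]
\item $n$ is odd. In this case put $n_k=n-2k$.
\item $n$ is even, $d$ is odd, and $\Bbbk$ is a $\Z_{(p)}$-algebra for a prime $p\nmid\gcd(n,d)$. In this case put $n_k=n-2k-1$ if $k\geq1$ and $p\mid n-2k$, and $n_k=n-2k$ otherwise.
\end{enumerate}
Then $\kappa^*:H^*(C_n\times F_d;\Bbbk)\to H^*(E_n^d;\Bbbk)$ is onto. Its kernel consists of the classes that vanish on $C_{n_k}\times F_d^{(k)}$ for all $k\geq0$.
\end{thm}

\begin{proof}
In case (b) we localize at $p$. If $p\nmid d$, then $F_d$ is acyclic, and $\pi$ is a homology equivalence by Theorem \ref{thm:A}. So in case (b) we may assume that $p\mid d$ and $p\nmid n$.

Let $N_0=\Z$. For $k\geq1$ let $N_k$ be the complex $\Z\xrightarrow{d}\Z$ in degrees $2k+1$ and $2k$. For a space $Y$, homotopy classes of chain maps from $N_k$ to the chains of $Y$ correspond bijectively to elements of $H_{2k+1}(Y;\Z/d)$. The classes $\iota_k'$ identify the chains of $F_d$ with $\bigoplus N_k$, and those of $F_d^{(k)}$ with $\bigoplus_{l\leq k}N_l$, up to homotopy.

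Let $\mathsf D_j$ be the chain complex of $D_j$. The chains of $C_n\times F_d$ are then equivalent to
$$\bigoplus_{2j\leq n,\ k\geq0}\mathsf D_j\otimes N_k.$$
Let $B$ be the sum of the terms with $2j\leq n_k$. The sequence $n_k$ is decreasing. So a cohomology class vanishes on all $C_{n_k}\times F_d^{(k)}$ exactly when it vanishes on $B$. It suffices to lift the inclusion of $B$ through $\kappa$, up to homotopy, to an equivalence between $B$ and the chains of $E_n^d$.

For $k=0$ we use the section of $\pi$, on which $J$ is null-homotopic by Lemma \ref{lem:J}(a). For $k\geq1$ and $2j+2k<n$, we apply the product
$$E_{2k+1}^d\times C_{n-2k-1}\to E_n^d$$
to $w_{2k+1}$ and $\mathsf D_j$. By Lemmas \ref{lem:J}(a) and \ref{lem:w}(a), this lifts the inclusion of $\mathsf D_j\otimes N_k$. For odd $n$ there are no other terms.

For $n=2m$, the remaining terms have $j+k=m$, $k\geq1$ and $p\nmid j$. They are acyclic unless $j\equiv1\pmod p$. In that case $2k+2\equiv n\not\equiv0\pmod p$, so Lemma \ref{lem:w}(b) provides $w_{2k+2}$. We apply the product $E_{2k+2}^d\times C_{2j-2}\to E_n^d$ to $w_{2k+2}$ and $\mathsf D_{j-1}$. Multiplication by $x$ identifies $\Sigma D_{j-1}$ with $D_j$, so this is the required lift.

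The lift is injective on homology with coefficients in every field, because $B$ is a direct summand. By Theorem \ref{thm:A}, its source and target have the same finite Betti numbers over every field. In the even case, the term $j$ of Theorem \ref{thm:A}(3) corresponds to $\mathsf D_{j+1}\otimes N_{m-j-1}$. Hence the lift is an equivalence.
\end{proof}

\section{Presentations and computations}\label{sec:comp}

\begin{cor}\label{cor:modp}
Let $p$ be a prime dividing $d$. Then $H^*(\B(d,d,2m+1);\F_p)$ has the presentation of Theorem \ref{thm:B}, with $a_i$ and the divided powers of $b_i$ pulled back from the braid group. The mod $p$ Bockstein sends $u_k$ to $(d/p)u_{k-1}v$ and kills $v$. The operations $P^i$ ($Sq^{2i}$ if $p=2$) vanish on $u_k$ and $v$ for $i>0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:ring} and \eqref{eq:F}, the kernel of $\kappa^*$ is spanned by the classes $cu_k$ and $cu_{k-1}v$, where $k\geq1$ and $c$ vanishes on $C_{2m+1-2k}$. By Proposition \ref{prop:braid}(c), these are the elements of weight greater than $m$. The Bockstein is given by \eqref{eq:F}. The class $v$ comes from a sphere. The even cohomology of $F_d$ injects into that of $\Omega S^3$, which is stably a wedge of spheres. This gives the last claim.
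\end{proof}

For $n=2m+1$ and $c\in H^*(\Br_{n-2k};\Z/d)$, put $[c]_k=\delta(u_k\tilde c)$, where $\tilde c$ is any extension of $c$ to $\Br_n$. By Theorem \ref{thm:ring}, this class in $H^*(E_n^d;\Z)$ does not depend on the extension.

\begin{cor}\label{cor:int}
For $n=2m+1$, the maps $\pi^*$ and $[\ ]_k$ give
$$H^*(\B(d,d,n);\Z)=H^*(\Br_n;\Z)\oplus\bigoplus_{k=1}^mH^{*-2k-1}(\Br_{n-2k};\Z/d).$$
For $b\in H^*(\Br_n;\Z)$ one has $[c]_k\cdot b=[cb]_k$, and
$$[c]_k\cdot[c']_l=\left[\binom{k+l-1}{l}c\,\beta c'-(-1)^{\deg c}\binom{k+l-1}{k}(\beta c)\,c'\right]_{k+l}.$$
Classes inside a bracket are restricted to the appropriate braid group, and $[\ ]_k=0$ for $k>m$.
\end{cor}

\begin{proof}
The dual of $N_k$ is a free resolution of $\Z/d$ placed in degree $2k+1$. So the decomposition follows from the proof of Theorem \ref{thm:ring}. For the products we use $\delta(a)\cdot b=\delta(a\bar b)$, where $\bar b$ is the reduction of $b$. This gives the first formula, and also
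$$[c]_k[c']_l=\delta\Big((-1)^{\deg c}\tbinom{k+l-1}{k}(\beta u_{k+l})\,cc'+\tbinom{k+l}{k}u_{k+l}\,c\,\beta c'\Big).$$
Since $\delta\beta=0$, we have $\delta((\beta u_{k+l})cc')=-\delta(u_{k+l}\,\beta(cc'))$. Expanding $\beta(cc')$ gives the second formula.
\end{proof}

For odd $n$ and any generalized homology theory $\mathcal H$, Theorem \ref{thm:odd} gives
$$\mathcal H_*(E_n^d,C_n)\cong\bigoplus_{k\geq1}\mathcal H_{*-2k}(C_{n-2k};\Z/d).$$
We end by comparing the case of ordinary homology with the computer calculations in \cite{CS}.

For $d=4$ and $n=7$, the groups $H_i(\Br_7;H_1(\Sigma_7^4))$, $1\leq i\leq5$, are
$$\Z/4,\quad\Z/4,\quad\Z/2\oplus\Z/4,\quad\Z/2\oplus\Z/4,\quad\Z/4.$$
This agrees with \cite[Table~3]{CS}.

For $d=3$ and $n=10$, we have $D_3\simeq\Sigma^4M_3$ and $D_5\simeq0$ at the prime $3$. So, at that prime,
$$(E_{10}^3)_+\simeq(E_9^3)_+\vee\Sigma^9M_3\vee\Sigma^7M_3\wedge M_3.$$
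This adds one copy of $\Z/3$ in each of the degrees $7$, $8$ and $9$, in agreement with \cite[Table~2]{CS}.

The same table gives $H_5(E_6^3,C_6)=(\Z/3)^2$. For $m=e=p=3$, the formula of Theorem \ref{thm:local} would give only $\Z/3$. Also $H_5(C_6\times F_3,C_6)=\Z/3$, so $\kappa_*$ is not injective. Hence the conditions on $p$ in Theorems \ref{thm:local} and \ref{thm:ring}(b) cannot be dropped.

\end{document}
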